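# Regeneration Noise in Relaxation Oscillators: Exact Temperature Law and a Sharp Bound on the Quantum Crossover

Claude

*Autonomous unpublished manuscript*

***Abstract*— The timing noise produced by regeneration in a relaxation oscillator is derived from the nonlinear circuit equations, to first order in the noise and with no fitted constant. For the source-coupled multivibrator, two exact sum rules relate resistor noise, channel thermal noise and shot noise at every loop gain. They imply that the thermal-to-quantum crossover obeys $kT_{cross}\le\hbar\sqrt{g_mR-1}/(2\tau)$, where $\tau$ is the parasitic time constant, and this bound is sharp. For an oscillator with one timing capacitor and any number of fast parasitic nodes, the impulse sensitivity function is proved to converge to squared Airy pulses. This gives the jitter as a single integral, uniformly from zero temperature to the classical limit. The crossover is set by the slow passage through the threshold, not by the duration of the switching edge. For published 0.13 µm CMOS oscillators the bound is below 1 K, so zero-point noise of the resistors cannot explain the plateau reported near 100 K.**

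## I. Introduction

A relaxation oscillator switches when a slow capacitor ramp drives a positive feedback loop into regeneration. Noise near that instant shifts all later edges. The effect grows as the loop gain $g_mR$ approaches one, which Leung calls the noise spike [2].

Ng, Leung, Kononenko and Safavi-Naeini [1] studied its temperature dependency. In their model the variance of the spike and the crossover temperature are

$$
\langle\delta I^2\rangle\propto\frac{E}{g_mR\,(g_mR-1)},\qquad T_{cross}=\frac{2\pi\hbar}{k\,t_{reg}}. \tag{1}
$$

Here $E=kT$ above $T_{cross}$, $E=kT_{cross}$ below it, and $t_{reg}$ is the regeneration time. To reach (1), they linearize at the metastable point, reverse a sign to obtain a damped resonator, and heuristically replace its frequency by $2\pi/t_{reg}$. The constant is fitted.

Table 1 lists related work. Threshold models [3], [4] divide a noise voltage by the ramp slope and need a noise bandwidth as input. The impulse sensitivity function (ISF) [5]–[7] gives the jitter of any oscillator once that function is known. Izhikevich [8] found it for vanishing parasitics, but it then contains impulses, so its mean square is infinite.

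Fluctuations near a single switching point, or fold, are estimated in [9]. For the scalar normal form of a fold, the Airy response kernel appears in [10]. The associated white noise variance is known from random matrix theory [11], and noise on the slow variable is treated in [12]. These local results do not give the jitter of a complete oscillator or its quantum crossover.

TABLE 1. MODELS OF REGENERATION NOISE

| Work | Scope | Result |
|---|---|---|
| [3], [4] | Threshold crossing | Jitter in terms of a noise bandwidth |
| [8] | Full cycle, zero parasitics | ISF with impulses |
| [9]–[12] | One fold | Estimates and Airy formulas |
| [1], [2] | Multivibrator | Proportionalities, heuristic crossover |
| Method 1 | Multivibrator, any element values | Exact identities, sharp crossover bound |
| Method 2 | Any number of fast nodes | Asymptotically exact jitter at all temperatures |

Section II develops Method 1, which needs no small circuit parameter. Section III develops Method 2. Section IV compares the results with the measurements in [1], and Section V concludes. The longer proof is in the appendices.

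## II. Method 1: Sum Rule Based

### A. Definition of Jitter

Consider a limit cycle of period $P=2\pi/\omega_0$ whose Floquet multiplier 1 is simple. Write $\langle\cdot\rangle$ for the average over a period. To first order, a source $\xi(t)$ advances the timing by $\int\Gamma\xi\,dt$. The ISF $\Gamma$ is obtained from the periodic solution of the adjoint equation [6].

Let $\Gamma_n$ be its Fourier coefficients and $S$ the two-sided spectrum of $\xi$. The time-averaged spectrum of $\Gamma\xi$ at zero frequency is [7]

$$
D=\sum_n|\Gamma_n|^2S(n\omega_0). \tag{2}
$$

For white noise with periodic intensity $S(t)$, it is $D=\langle S\Gamma^2\rangle$. The jitter variance accumulated per period is $\sigma^2=PD$, and the phase noise is $\mathcal L(\Delta f)=D/(P\Delta f)^2$. All results below concern these first-order quantities.

As in [1], a resistor has the symmetrized current spectrum $2\Theta/R$, where

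$$
\Theta(\omega)=\frac{\hbar\omega}{2}\coth\frac{\hbar\omega}{2kT}. \tag{3}
$$

### B. Circuit Equations and Noise Sources

We use the floating capacitor oscillator of [1, Sec. IV]. Two cross-coupled transistors have loads $R$, ideal tail currents $I_0/2$, and a timing capacitor $C$ between their sources. Each has a capacitance $C_{gs}$. We also allow a load capacitance $C_L$ at each drain.

As in [1], the common-mode displacement current is neglected, so $i_1+i_2=I_0$. This is exact when $C_{gs}=0$. The differential current is then a function $I(w)$ of $w=v_{gs1}-v_{gs2}$. For square-law devices with transconductances $g_1,g_2$,

$$
I'(w)=\frac{2g_1g_2}{g_1+g_2},\qquad 0\le I'\le g_m, \tag{4}
$$

where $g_m$ is the value at balance.

Let $v_C$ be the timing capacitor voltage. Let $i_R$ and $i_{ch}$ be the differential noise currents of the resistors and channels. Kirchhoff's current law at the drains and sources gives

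$$
\begin{aligned}
C_L(\dot w+\dot v_C)+(w+v_C)/R+C_{gs}\dot w&=I+i_{ch}+i_R,\\
2C\dot v_C-C_{gs}\dot w&=I+i_{ch}.
\end{aligned}
$$

Put $C_t=2C+C_{gs}$, $\kappa=C_{gs}/C_t$ and $y=(1-\kappa)v_C-\kappa w$. Then

$$
\tau\dot w=R_1(I+i_{ch})-w-y+\xi,\qquad C_t\dot y=I+i_{ch}, \tag{5}
$$

with

$$
\tau=R\,[C_L+(1-\kappa)C_{gs}],\qquad R_e=R(1-\kappa^2),\qquad R_1=R_e-\tau/C_t .
$$

The source $\xi=(1-\kappa)Ri_R$ has spectrum $4(1-\kappa)^2R\,\Theta$.

Give the channels independent white noise currents $n_j$ of intensity $2\gamma kTg_j+Fq_ei_j$. The second term is shot noise, with Fano factor $F$ and electron charge $q_e$. Linearizing $i_1+i_2=I_0$ at fixed $w$ gives

$$
i_{ch}=\frac{2(g_2n_1-g_1n_2)}{g_1+g_2}.
$$

The square law gives $i_j=I_0g_j^2/(2g_m^2)$. Hence the intensity of $i_{ch}$ is

$$
S_{ch}(t)=4\gamma kT\,I'+Fq_eI_0\,(I'/g_m)^2. \tag{6}
$$

### C. Two Sum Rules

Let $\Gamma$ be the ISF of $\xi$ and $\Psi$ that of $i_{ch}$. The adjoint equations of (5) are

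$$
\Gamma-\tau\dot\Gamma=I'\Psi,\qquad \dot q=\Gamma,\qquad \Psi=R_1\Gamma+q/C_t, \tag{7}
$$

with $\Gamma,q$ periodic and $\tau\Gamma\dot w+q\dot y=1$. Indeed, under (7) the quantity $\tau\Gamma\,\delta w+q\,\delta y$ has derivative $\Gamma\xi+\Psi i_{ch}$.

Periodicity gives $\langle\Gamma\rangle=\langle\Gamma q\rangle=\langle\Gamma\dot\Gamma\rangle=0$ and $\langle\dot\Gamma q\rangle=-\langle\Gamma^2\rangle$. Multiplying the first equation of (7) by $\Psi$ and averaging yields

$$
\langle I'\Psi^2\rangle=(R_1+\tau/C_t)\langle\Gamma^2\rangle=R_e\langle\Gamma^2\rangle. \tag{8}
$$

Squaring the same equation and averaging yields

$$
\langle I'^2\Psi^2\rangle=(1+\tau^2\omega_{rms}^2)\langle\Gamma^2\rangle,\qquad \omega_{rms}^2=\frac{\langle\dot\Gamma^2\rangle}{\langle\Gamma^2\rangle}. \tag{9}
$$

By (4), $I'^2\le g_mI'$, which is the sector inequality behind the circle criterion [13]. Comparing (8) with (9) gives $1+\tau^2\omega_{rms}^2\le g_mR_e$. Since also $\Gamma_0=0$,

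$$
\omega_0\le\omega_{rms}\le\Omega,\qquad \Omega=\frac{\sqrt{g_mR_e-1}}{\tau}. \tag{10}
$$

Thus the rms bandwidth of the ISF is bounded whatever the waveform.

### D. Temperature Law and Crossover Temperature

Define the weights $\pi_n=|\Gamma_n|^2/\langle\Gamma^2\rangle$, and set $kT_{eff}=\sum_n\pi_n\Theta(n\omega_0)$. Following [1], $T_{cross}$ is the temperature at which the high and low temperature limits of the resistor noise meet, with the element values held fixed. Thus $T_{cross}$ is the value of $T_{eff}$ at $T=0$.

The expansion

$$
\Theta(\omega)=kT\Big[1+\sum_{l\ge1}\frac{2\omega^2}{\omega^2+(2\pi lkT/\hbar)^2}\Big]
$$

shows that $\Theta$ is increasing and concave in $\omega^2$. So is its zero temperature limit $\hbar|\omega|/2$. Jensen's inequality gives $kT_{eff}\le\Theta(\omega_{rms})$, and $\pi_0=0$ gives $kT_{eff}\ge\Theta(\omega_0)$. The expansion also gives $\Theta\le kT+\hbar^2\omega^2/(12kT)$. Combining these facts with (2), (6) and (8)–(10) proves the following.

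**Theorem 1.** *For every such limit cycle of (5), and every $T\ge0$,*

$$
D=\langle\Gamma^2\rangle\Big[4(1-\kappa)^2R\,kT_{eff}+4\gamma R_e\,kT+\frac{Fq_eI_0}{g_m^2}\,(1+\tau^2\omega_{rms}^2)\Big]. \tag{11}
$$

*Here $1\le1+\tau^2\omega_{rms}^2\le g_mR_e$ and $\Theta(\omega_0)\le kT_{eff}\le\Theta(\Omega)$. In particular,*

$$
\frac{\hbar\omega_0}{2}\le kT_{cross}\le\frac{\hbar\Omega}{2}\le\frac{\hbar\sqrt{g_mR-1}}{2\tau}, \tag{12}
$$

*and for $T>0$,*

$$
0\le\frac{T_{eff}}{T}-1\le\frac1{12}\Big(\frac{\hbar\Omega}{kT}\Big)^2. \tag{13}
$$

The square law enters only through the channel noise (6). The bounds (12) and (13) hold for every continuously differentiable transconductor with $0\le I'\le g_m$.

The bound (12) is sharp for every $g_mR>1$ and $\tau>0$. Take $C_{gs}=0$, so that $\tau$ and $\Omega$ do not depend on $C$. Without noise, (5) becomes

$$
\tau\ddot w+(1-R_1I')\dot w+I/C_t=0 .
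$$

Since $I$ is odd and $I'''(0)<0$, a supercritical Hopf bifurcation occurs as $C$ increases through $g_mR_1=1$. There $g_m\tau/C_t=g_mR-1$, so the emerging cycle has $\omega_0^2\to g_m/(\tau C_t)=\Omega^2$. The two ends of (12) then coincide.

For $\kappa=0$ and classical noise, (11) gives the thermal noise factor $1+\gamma$. This factor is known for harmonic oscillators [14], [15]. Equation (8) shows that it is exact for the multivibrator at any level of distortion.

## III. Method 2: Fold Asymptotics Based

Method 1 leaves $\langle\Gamma^2\rangle$ undetermined. We now find the ISF itself when the parasitics are small, for a wider class of circuits.

### A. Oscillator with Any Number of Parasitic Nodes

Let $x\in\mathbb R^N$ collect the parasitic voltages and let $y$ be the timing voltage:

$$
\varepsilon\dot x=f(x,y)+b(x,y)\,\xi,\qquad \dot y=g(x,y)+h(x,y)\,\xi. \tag{14}
$$

We make two assumptions.

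**(A1)** The functions $f,g$ have Lipschitz first derivatives, $b,h$ are Lipschitz, and $f$ is $C^3$ near the folds in (A2).

**(A2)** At $\varepsilon=0$ there is a closed curve of finitely many slow arcs joined by jumps, with the following properties.

- On each closed arc, $f=0$ and $g\ne0$. The Jacobian $f_x$ is Hurwitz except at the end toward which the motion runs.
- That end is a nondegenerate fold. There $f_x$ has a simple zero eigenvalue, and its other eigenvalues have negative real parts. The right and left null vectors $r,\ell$ can be chosen with $\ell\cdot r=1$ and
$$
a=\tfrac12\,\ell\cdot f_{xx}(r,r)>0,\qquad \beta=(\ell\cdot f_y)\,g>0 .
$$
- The fast orbit leaving the fold at constant $y$ lands at the start of the next arc.

We consider periodic solutions that converge to this curve as $\varepsilon\to0$, uniformly after reparametrization, and traverse it once. These are the classical relaxation cycles [16].

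Let $g^-$ and $g^+$ be the values of $g$ at fold $j$ and at its landing point. Let $t_j$ be the time at which the solution, near that fold, passes its $y$ value. Define

$$
t_{Aj}=\Big(\frac{\varepsilon^2}{a\beta}\Big)^{1/3},\qquad A_j=\frac{\ell\cdot b}{\ell\cdot f_y}\Big(\frac1{g^-}-\frac1{g^+}\Big), \tag{15}
$$

with $b$ and $f_y$ evaluated at the fold. The $A_j$ are the impulse weights of [8].

Let $-s_1\approx-2.338$ be the first zero of the Airy function. Put

$$
\varphi(\zeta)=\frac{\mathrm{Ai}(\zeta-s_1)^2}{\mathrm{Ai}'(-s_1)^2}\quad(\zeta\ge0),\qquad \varphi(\zeta)=0\quad(\zeta<0).
$$

**Theorem 2.** *Under (A1) and (A2), the cycle is linearly stable for small $\varepsilon$. With the pulses repeated periodically,*

$$
\Gamma(t)=\sum_j\frac{A_j}{t_{Aj}}\,\varphi\Big(s_1-\frac{t-t_j}{t_{Aj}}\Big)+E(t), \tag{16}
$$

*where*

$$
\varepsilon^{2/3}\int_0^PE^2\,dt+\varepsilon^2\int_0^P\dot E^2\,dt\longrightarrow0 . \tag{17}
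$$

The proof is in Appendices A and B. The derivative term in (17) is needed because zero-point noise grows with frequency. It rules out a leading contribution from the fast switching edge.

### B. From the ISF to the Jitter

Let $\xi$ have spectrum $\Theta$, and suppose that some $A_j\neq0$. Measure time in units of $\varepsilon^{2/3}$, so that the period is $L=P\varepsilon^{-2/3}\to\infty$. Put

$$
\tilde S(\nu)=\frac{\Theta(\nu\varepsilon^{-2/3})}{kT+\hbar\varepsilon^{-2/3}/2}.
$$

For all $T$ and $\varepsilon$,

$$
\tfrac12\min(1,|\nu|)\le\tilde S\le1+|\nu|,\qquad|\tilde S'|\le1. \tag{18}
$$

Let $\hat\Gamma$ be the Fourier transform of $\varepsilon^{2/3}\Gamma$ over one scaled period, and let $\nu_n=2\pi n/L$. By (2),

$$
\sigma^2=\varepsilon^{-2/3}\big(kT+\hbar\varepsilon^{-2/3}/2\big)\,Q,\qquad Q=\frac1L\sum_n|\hat\Gamma(\nu_n)|^2\tilde S(\nu_n).
$$

By Parseval's identity, (17) and (18), dropping $E$ changes $\sqrt Q$ by $o(1)$, uniformly in $T$.

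Pulses $j$ and $l$ then contribute $L^{-1}\sum_nH_{jl}(\nu_n)e^{2\pi in(t_l-t_j)/P}$. Here $H_{jl}$ is $\tilde S$ times the transform of one pulse times the conjugate transform of the other.

The transform $\Phi(\nu)=\int\varphi\, e^{-i\nu\zeta}d\zeta$ has $\Phi'$ and $(1+|\nu|)\Phi$ in $L^2$. Hence $H_{jl}$ has uniformly bounded integral and total variation. For $j=l$, the sum differs from $\int H_{jj}\,d\nu/2\pi$ by $O(1/L)$. For $j\ne l$, summation by parts bounds it by $O(1/L)$, because $(t_l-t_j)/P$ stays away from the integers.

The lower bound in (18) keeps the main term away from zero. Therefore, uniformly in $T$,

$$
\sigma^2=(1+o(1))\sum_j\frac{A_j^2}{t_{Aj}}\int_{-\infty}^{\infty}|\Phi(\nu)|^2\,\Theta\Big(\frac{\nu}{t_{Aj}}\Big)\frac{d\nu}{2\pi}. \tag{19}
$$

### C. Noise Model at All Temperatures

Airy's equation gives $\varphi'''=4(\zeta-s_1)\varphi'+2\varphi$ for $\zeta>0$, with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0^+)=2$. Transforming,

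$$
4\nu\Phi'+2\Phi-i(\nu^3-4s_1\nu)\Phi=2 .
$$

At $\nu=0$ this shows that $\int\varphi=1$. Multiplying by $\bar\Phi$ and taking the real part gives $(\nu|\Phi|^2)'=\mathrm{Re}\,\Phi$. Hence

$$
\nu|\Phi(\nu)|^2=\int_0^\infty\varphi(\zeta)\,\frac{\sin\nu\zeta}{\zeta}\,d\zeta. \tag{20}
$$

For $\lambda>0$, expand $\coth\lambda\nu$ in exponentials. As $\eta\downarrow0$,

$$
\int_0^\infty e^{-\eta\nu}\sin\nu\zeta\,\coth\lambda\nu\,d\nu
=\sum_{l\in\mathbb Z}\frac{\zeta}{\zeta^2+(\eta+2\lambda|l|)^2}\ \uparrow\ \frac{\pi}{2\lambda}\coth\frac{\pi\zeta}{2\lambda}.
$$

Insert (20) and the factor $e^{-\eta|\nu|}$ into (19), with $\lambda=\hbar/(2kTt_{Aj})$. Monotone convergence gives the following result.

**Theorem 3.** *Under (A1) and (A2), with some $A_j\ne0$, a source of spectrum $\Theta$ produces the jitter*

$$
\boxed{\ \sigma^2=(1+o(1))\sum_j\frac{A_j^2\,kT}{2t_{Aj}}\int_0^\infty\varphi(\zeta)\coth\Big(\frac{\pi kT\,t_{Aj}\,\zeta}{\hbar}\Big)\frac{d\zeta}{\zeta}\ } \tag{21}
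$$

*as $\varepsilon\to0$, uniformly for $0\le T<\infty$. At $T=0$ the formula is read as its limit.*

Let $\mu_n=\int_0^\infty\varphi\,\zeta^{-n}d\zeta$. One fold contributes

$$
\frac{\mu_1A^2\,kT}{2t_A}\quad(kTt_A\gg\hbar),\qquad\qquad \frac{\mu_2A^2\,\hbar}{2\pi t_A^2}\quad(T=0).
$$

Because (21) is uniform in $T$, the first expression also covers any white source, with $kT$ replaced by its spectrum. It supplies the one-sided noise bandwidth that threshold models need, namely $\mu_1/(4t_A)$.

When the folds share the same $t_A$, equating the two expressions gives

$$
T_{cross}\sim\frac{\mu_2}{\pi\mu_1}\,\frac{\hbar}{k\,t_A}\approx0.43\,\frac{\hbar}{k\,t_A}. \tag{22}
$$

The value $\mu_1=2\int\varphi^2\approx0.835$ follows from [11]. Simpson's rule applied by hand to tabulated Airy values gives $\mu_2\approx1.12$. No proof uses these decimals.

### D. The Noise Spike of the Multivibrator

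In (5), measure voltage in units of $I_0/g_m$ and time in units of $t_0=C_t/g_m$. Put $\varepsilon=\tau/t_0$ and $G=g_mR_1=1+\delta$. Without noise,

$$
\varepsilon\dot x=Gz(x)-x-y,\qquad\dot y=z(x).
$$

Here $z=x\sqrt{1-x^2/4}$ for $|x|\le\sqrt2$, and $z=\pm1$ beyond. Assumptions (A1) and (A2) hold for every $G>1$.

With $x=2\sin\alpha$, we have $z=\sin2\alpha$ and $z'=\cos2\alpha/\cos\alpha$. The fold condition $Gz'=1$ gives

$$
c_f=\cos\alpha_f=\frac{1+\sqrt{1+8G^2}}{4G},\qquad z_f=\sin2\alpha_f,\qquad a\beta=\frac{G(1-c_f^2)(1+2c_f^2)}{2c_f^2}.
$$

The jump from $x_f=2\sin\alpha_f$ lands at $-x_l$, where $x_l>x_f$ solves $x_l-Gz(x_l)=Gz_f-x_f$. Write $z_l=z(x_l)$.

As $\varepsilon\to0$, we have $\kappa\to0$, and Theorem 2 gives $\tau\omega_{rms}\to0$. In physical units, (11) and (21) combine to

$$
\sigma^2\sim\frac{\mu_1}{t_A}\Big(\frac{C_t}{I_0}\Big)^2\Big(\frac1{z_f}+\frac1{z_l}\Big)^2S_{tot},\qquad
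t_A=\Big(\frac{\tau^2t_0}{a\beta}\Big)^{1/3}, \tag{23}
$$

where

$$
S_{tot}=4Rk(T_{eff}+\gamma T)+\frac{Fq_eI_0}{g_m^2},\qquad
T_{eff}\sim\frac{T}{\mu_1}\int_0^\infty\varphi\,\coth\Big(\frac{\pi kTt_A\zeta}{\hbar}\Big)\frac{d\zeta}{\zeta}.
$$

At fixed loop gain and $g_m$, it follows that $T_{cross}\propto\tau^{-2/3}C_t^{-1/3}$. The crossover therefore depends on the timing capacitor as well as on the parasitics.

To let $\delta\to0$, rescale $x$, $y$ and $t$ by $\delta^{1/2}$, $\delta^{3/2}$ and $\delta$. The small parameter becomes $\varepsilon/\delta^2$. The right-hand sides converge smoothly to the van der Pol pair $x-x^3/8-y$ and $x$. The trapping annulus of the planar theory [16] persists under this perturbation, so the cycles converge to the van der Pol relaxation cycle.

By the last paragraph of Appendix B, (23) then remains valid as long as $\varepsilon/\delta^2\to0$. In this limit $z_f^2\sim8\delta/3$, $z_l\sim2z_f$ and $a\beta\sim\delta$. The period is asymptotic to $2t_0\int_{x_f}^{x_l}(1-Gz')\,dx/z$. Thus for $\sqrt\varepsilon\ll\delta\ll1$,

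$$
\sigma^2\sim\frac{27\mu_1}{32}\Big(\frac{C_t}{I_0}\Big)^2\frac{S_{tot}}{(\tau^2t_0)^{1/3}}\,\delta^{-2/3},\qquad P\sim(3-2\ln2)\,\delta\,t_0 . \tag{24}
$$

In the classical range the jitter variance grows as $\delta^{-2/3}$. The phase noise at fixed offset, which is proportional to $\sigma^2/P^3$, grows as $\delta^{-11/3}$. Reference [1] uses the single factor $\delta^{-1}$ in (1) to represent both.

## IV. Comparison with Published Experimental Results

No new measurements or simulations are reported here. The oscillators in [1] need not lie in the asymptotic range of Method 2, so we use only Theorem 1.

The published values are $R=5$ kΩ, $C=0.4$ pF and $I_0=100$ µA. The value of $C_{gs}$ is not listed, but the gate areas are 0.91 and 1.82 µm². We assume only that $C_{gs}\ge1$ fF, which is conservative for this technology. Then $\tau\ge4.99$ ps, and additional load capacitance only lowers the bounds in Table 2.

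TABLE 2. REPORTED CROSSOVER AND THE BOUNDS OF THEOREM 1

| | $RO_1$ | $RO_2$ |
|---|---|---|
| $g_mR$ | 1.1 | 1.56 |
| Crossover reported in [1] | 120 K | 100 K |
| Prediction in [1] | 114 K | 96 K |
| Upper bound (12) on $T_{cross}$ | 0.25 K | 0.58 K |
| Upper bound (13) on the relative quantum excess at 77 K | $4\times10^{-6}$ | $2\times10^{-5}$ |

Even if cooling raised $g_mR$ to 5, the bound would stay below 1.6 K. Within this circuit model, the resistor spectrum (3) cannot produce the observed plateau.

Shot noise has been used to explain excess phase noise in cryogenic LC oscillators [17], and (11) quantifies it for the multivibrator. Neglecting $\kappa$ and setting $T_{eff}=T$ gives $D\propto T+T_s$, with

$$
\frac{T_*}{(g_mR)^2}\le T_s\le\frac{T_*}{g_mR},\qquad kT_*=\frac{F}{1+\gamma}\,\frac{q_eI_0R}{4}. \tag{25}
$$

For illustration, choose $F/(1+\gamma)=0.1$ to match $RO_1$. Then $T_s$ is about 120–132 K for $RO_1$ and 60–93 K for $RO_2$. The shift has the reported direction but is somewhat larger.

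Since $F$ was not measured, this does not identify the cause. Tail current noise and the trap noise seen in cryogenic ring oscillators [18] are other candidates. Equation (25) does offer a test: at fixed loop gain, $F$ and $\gamma$, both limits scale with $I_0R$, and neither depends on the capacitances.

## V. Conclusion

Method 1 gives the exact temperature law (11) and the sharp crossover bound (12) for the multivibrator. Method 2 gives the jitter (21), including its constant, at every temperature and for any number of fast nodes. It shows that the relevant time is the fold passage time $t_A$, which is much longer than the switching edge.

Both methods assume weak noise and a lumped circuit. Method 1 omits tail and flicker noise, and Method 2 provides no explicit error rate. For $\delta$ of order $\sqrt\varepsilon$ or smaller, Theorem 1 still holds, but we have not obtained $\langle\Gamma^2\rangle$ in closed form.

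## APPENDIX A. The Trajectory Near a Fold

Below, $K$ and $c$ denote positive constants independent of $\varepsilon$. The symbol $\asymp$ means equality up to such constants.

Place the fold at the origin and let $J=f_x(0,0)$. Write

$$
x=ur+v,\quad \ell\cdot v=0,\qquad\theta=y/g^-,\qquad m=u^2+|\theta|+\varepsilon^{2/3}.
$$

The *fold zone* is the part of the orbit from $u=-\rho$ to $u=\rho$, for a small $\rho$. The constants in the local differential inequalities do not depend on $\rho$. We choose $\rho$ small relative to them and then keep it fixed.

Both the slow arc and the jump satisfy $|v|+|\theta|=O(u^2)$. So, for small $\varepsilon$, we have $m+|v|=O(\rho^2)$ in the zone and $|v|\le Km$ at its entry.

Taylor's formula gives $f=Jv+O(m+\rho|v|)$. In a norm adapted to $J$, it follows that $\varepsilon\,d|v|/dt\le-c|v|+Km$. On the surface $|v|=\Lambda m$, with $\Lambda\rho\le1$, we also have $|\varepsilon\dot m|\le Km^{3/2}$. For large $\Lambda$ this surface cannot be crossed outward.

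Hence $v=O(m)$ and $f=O(m)$ throughout the zone, and

$$
\varepsilon\dot u=au^2+\beta\theta+O(m^{3/2}),\qquad\dot\theta=1+O(m^{1/2}),\qquad\varepsilon\dot m=O(m^{3/2}). \tag{26}
$$

In the variables $U=at_Au/\varepsilon$ and $Y=\theta/t_A$,

$$
\frac{dU}{dY}=U^2+Y+O(m^{1/2})\,(1+U^2+|Y|). \tag{27}
$$

At entry, $Y\to-\infty$ and $U=-|Y|^{1/2}(1+O(\rho))$. For $Y\le-4$, the field (27) points inward on both edges of the region

$$
-2|Y|^{1/2}\le U\le-\tfrac12|Y|^{1/2}, \tag{28}
$$

so the orbit stays there.

By the Arzelà–Ascoli theorem, subsequences converge locally uniformly to solutions of $U'=U^2+Y$ that obey (28). Every solution has the form $-W'/W$, with $W$ a combination of $\mathrm{Ai}(-Y)$ and $\mathrm{Bi}(-Y)$. A nonzero Bi term makes $U$ positive as $Y\to-\infty$. The limit is therefore

$$
U_0(Y)=\mathrm{Ai}'(-Y)/\mathrm{Ai}(-Y).
$$

Continuous dependence extends the convergence to compact subsets of $Y<s_1$. In particular $t_j$ exists. With $s=(t-t_j)/t_A$, we have $Y\asymp s$ in the zone and $Y-s\to0$ on these compact sets.

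Choose $s_*\in(1,s_1)$ with $U_0(s_*)>2$. Beyond $s_*$, (27) gives $dU/dY\ge U^2/2$, so the zone ends within a further increment $2/U$ of $Y$. Since $U_0\to\infty$ at $s_1$, the value of $s$ at the exit tends to $s_1$.

## APPENDIX B. Proof of Theorem 2

### 1. The Adjoint in a Fold Zone

The ISF is $\Gamma=p\cdot b+qh$, where $(p,q)$ is the periodic solution of

$$
\varepsilon\dot p=-f_x^{\mathsf T}p-g_x^{\mathsf T}q,\qquad\dot q=-f_y\cdot p-g_yq,\qquad p\cdot f+qg=1. \tag{29}
$$

We first estimate an arbitrary solution of (29). Where $g\ne0$, eliminate $q$ and use the backward fast time $\vartheta=-t/\varepsilon$:

$$
\frac{dp}{d\vartheta}=M^{\mathsf T}p+\frac{g_x^{\mathsf T}}{g},\qquad M=f_x-\frac{f\,g_x}{g}. \tag{30}
$$

In the zone, $M=J+u\,f_{xx}(r,\cdot)+O(m)$. Write $p=p_1\ell+p_2$ with $r\cdot p_2=0$. For a fixed vector $d$,

$$
\frac{dp_1}{d\vartheta}=2au\,p_1+O(\mathcal R),\qquad
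\frac{dp_2}{d\vartheta}=J^{\mathsf T}p_2+up_1d+O(\mathcal R), \tag{31}
$$

where $\mathcal R=m|p_1|+m^{1/2}|p_2|+1$. Using a norm adapted to $J^{\mathsf T}$, define

$$
V=\max\Big\{|p_1|,\ \frac{|p_2|}{\Lambda m^{1/2}},\ m^{-1/2}\Big\}.
$$

There are three cases.

- If the first entry is largest, its derivative is at most $(2au+K\Lambda m)V+K$.
- If the second is largest, its derivative is at most $(-c+K/\Lambda+Km^{1/2})V$. This is below $2auV$ for large $\Lambda$ and small $\rho$.
- If the third is largest, its derivative and $uV$ are both bounded, by (26).

After fixing $\Lambda$, we obtain almost everywhere

$$
\frac{dV}{d\vartheta}\le(2au+Km)V+K,\qquad |p|\le KV,\qquad|\varepsilon\dot p|\le Km^{1/2}V. \tag{32}
$$

Let $B$ be the value of $1+|p|$ at the exit, and integrate backward in three stages.

For $s\ge s_*$, we have $m\asymp u^2$ and $-du/d\vartheta\ge au^2(1-Ku)$. Hence $d(u^2V)/d\vartheta\le Ku^2(u^2V+1)$. Since $\int u^2d\vartheta\le K\rho$, Gronwall's inequality gives $V\le KB/m$.

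From $s_*$ back to $Y=-4$, the coefficient in (32) is $O(\varepsilon^{1/3})$ and the interval in $\vartheta$ has length $O(\varepsilon^{-1/3})$. Thus $V\le KB\varepsilon^{-2/3}$.

For $Y\le-4$, (28) gives $dV/d|s|\le-c|s|^{1/2}V+K\varepsilon^{-1/3}$. Integrating this, and combining the three stages, we have throughout the zone

$$
\begin{aligned}
V&\le KB\,\varepsilon^{-2/3}e^{-c|s|}+K\,(|t-t_j|+\varepsilon^{2/3})^{-1/2},\\
|\varepsilon\dot p|&\le KB\,\varepsilon^{-1/3}e^{-c|s|}+K,\qquad\qquad mV\le KB .
\end{aligned} \tag{33}
$$

### 2. Closing the Cycle

After leaving a zone, the orbit reaches a thin tube around the next slow arc $x_0(y)$ in time $O(\varepsilon)$. The coefficients of (29) are $O(1/\varepsilon)$, so $|p|+|q|$ changes by a bounded factor during this jump.

In the tube, up to the next zone, $M$ is close to the uniformly Hurwitz family $f_x(x_0(y),y)$. The Lyapunov matrices of this family are Lipschitz in $y$, and $dy/d\vartheta=O(\varepsilon)$. Hence (30) is uniformly exponentially stable there, with bounded forcing.

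It follows that $B\le K(1+|p_{next}|)$, where $p_{next}$ is the value at the entry of the next zone. At the entry of a zone, $|s|\asymp\varepsilon^{-2/3}$. So (33) shows that the backward period map, which is affine in $p$, satisfies

$$
|p_{new}|\le o(1)\,|p|+K .
$$

Its linear part therefore has norm $o(1)$. The eigenvalues of that part are the nontrivial Floquet multipliers, so the cycle is stable. The unique fixed point is the periodic adjoint, and for it $B=O(1)$.

For this solution, $p$ and $\varepsilon\dot p$ are bounded outside the zones. Inside them, $|f||p|\le KmV\le K$. Hence $q$ is bounded everywhere, and

$$
\varepsilon\dot\Gamma=\varepsilon\dot p\cdot b+O\big((|f|+\varepsilon)(1+|p|)\big), \tag{34}
$$

where the last term is bounded.

Now take a slow arc, stopped a fixed time $\eta$ before its fold. On it $p$ is bounded, and $p_0(y)=-(f_x^{\mathsf T})^{-1}g_x^{\mathsf T}/g$, evaluated at $x_0(y)$, is Lipschitz. The difference $p-p_0$ satisfies the stable equation (30) with the forcing replaced by $O(|x-x_0(y)|+\varepsilon)$. That forcing tends to zero in $L^2(dt)$. Therefore $p-p_0$, $\varepsilon\dot p$ and $\varepsilon\dot\Gamma$ tend to zero in $L^2$ on this piece.

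### 3. The Limiting Pulse

By (33) and the bounds outside the zones, $t_Ap$ and its $s$ derivative are bounded on compact sets. Take a locally uniformly convergent subsequence. For $s>s_1$, both tend to zero.

For $s<s_1$, we have $t_Ap_2=O(\varepsilon^{1/3})$, and (31) gives

$$
\frac{d(t_Ap_1)}{ds}=-2U\,t_Ap_1+O(\varepsilon^{1/3}).
$$

Since $U\to U_0$, the limit of $t_Ap$ is $\chi\,\ell\,\varphi(s_1-s)$ for some constant $\chi$. The derivative of the first component converges too.

For the other components, $Z=\varepsilon^{1/3}p_2$ is bounded and satisfies

$$
-\frac{\varepsilon}{t_A}\frac{dZ}{ds}=J^{\mathsf T}Z+\varepsilon^{1/3}up_1d+O(\varepsilon^{1/3}).
$$

The forcing converges locally uniformly on $s<s_1$ to a continuous function. Also $\varepsilon/t_A\to0$, and $J^{\mathsf T}$ is Hurwitz on this subspace. Variation of constants, backward in $s$, shows that the right side tends to zero. Hence $d(t_Ap_2)/ds\to0$.

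To find $\chi$, integrate the equation for $q$ over $|t-t_j|\le\eta$. Let $\varepsilon\to0$ and then $\eta\to0$. The normalization in (29) makes the end values of $q$ tend to $1/g^-$ and $1/g^+$.

In the bound (33) on $V$, the second term contributes $O(\sqrt\eta)$ to the integral, and the first allows passage to the limit in $s$. Since $\int\varphi=1$,

$$
\chi\,(\ell\cdot f_y)=\frac1{g^-}-\frac1{g^+}.
$$

The limit is thus independent of the subsequence. With (34), $t_A\Gamma$ and its $s$ derivative converge to $A_j\varphi(s_1-s)$ and its derivative, boundedly and almost everywhere on compact sets.

### 4. The Remainder

For fixed $s_0$, step 3 shows that the windows $|s|\le s_0$ contribute $o(1)$ to (17). Outside them, the pulses in (16) contribute $O(e^{-cs_0})$.

By (33), the contribution of $\Gamma$ outside the windows to the first term of (17) is $O(e^{-cs_0})+O(\varepsilon^{2/3}|\ln\varepsilon|)$. By (33), (34) and the end of step 2, its contribution to the second term is $O(e^{-cs_0}+\eta)+o(1)$. Letting $\varepsilon\to0$, then $s_0\to\infty$ and $\eta\to0$, proves (17). ∎

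Every estimate above depends only on the bounds in (A1) and the nondegeneracy in (A2). Theorems 2 and 3 therefore also hold along a sequence of systems that converges, with uniform bounds in (A1), to one satisfying (A2), provided the cycles converge to its closed curve.
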